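\documentclass[11pt]{article}

\usepackage{geometry}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\bb}{\mathbb}
\newcommand{\mc}{\mathcal}
\newcommand{\norm}[1]{\lVert #1 \rVert_\infty}
\DeclareMathOperator{\sign}{sign}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}

\numberwithin{equation}{section}

\title{An explicit realizable oriented matroid with disconnected extension space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Liu disproved the extension space conjecture by a probabilistic argument, which shows that some realizable uniform oriented matroid of corank 3 has disconnected extension space. We give a short deterministic proof of this theorem, with an explicit example on 768 elements. Apart from the basic formalism of oriented matroids, the proof uses only linear algebra and Las Vergnas' criterion for one-element extensions.
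\end{abstract}

\section{Introduction}

The \emph{extension space} of an oriented matroid is the order complex of its extensions by one element, neither a loop nor a coloop, ordered by weak maps. The \emph{extension space conjecture} predicted that for a realizable oriented matroid of rank $d$ this space has the homotopy type of $S^{d-1}$. It is a case of the generalized Baues problem \cite{BKS94} and of a conjecture on combinatorial Grassmannians \cite{MZ93}.

The prediction is correct in rank at most 3 and in corank at most 2, by work of Sturmfels and Ziegler \cite{SZ93}. Mn\"ev and Richter-Gebert \cite{MR93} found disconnected extension spaces among non-realizable oriented matroids, and Liu \cite{Liu20} refuted the conjecture by finding one for a realizable uniform oriented matroid of corank 3. More recently, Gu and Knauer \cite{GK26} showed that the mutation graph of all uniform oriented matroids of given rank and size can be disconnected; that problem does not involve a fixed realizable minor.

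Liu's example is an unspecified subset of a large random configuration. Let $W = \{w \in \bb R^4 : w_1 + w_2 + w_3 + w_4 = 0\}$, and let $\Delta$ be the set of six vectors in $W$ with all entries $\pm 1$. Call a configuration in $W$ \emph{generic} if any three of its vectors are linearly independent. Let $E_N$ consist of $N$ copies of each root $e_i - e_j$, $1 \le i < j \le 4$. Fix a small $\delta > 0$, and form $\widetilde E_N$ by adding to each vector a displacement $\delta u + \epsilon$. Here the vectors $u \in \Delta$ are independent and uniformly random, and the vectors $\epsilon \in W$, with $\norm{\epsilon} \le \delta/4$, are chosen to make the configuration generic.

\begin{thm}[Liu \cite{Liu20}] \label{thm:liu}
For all large $N$, there is a positive probability that some subconfiguration of $\widetilde E_N$ has an oriented matroid whose dual has disconnected extension space.
\end{thm}

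We derive this, for all $N \ge 128$ and with probability tending to 1, from a deterministic statement. In Section~\ref{sec:config} we write down vectors $v_a^0 \in W$ and $u_a \in \Delta$, indexed by a set $E$ of size 768. Up to signs, the $v_a^0$ form the configuration $E_{128}$.

\begin{thm} \label{thm:main}
Let $\delta > 0$ be sufficiently small, and let $V = (v_a)_{a \in E}$ be any generic configuration in $W$ with
\begin{equation} \label{near}
\norm{v_a - v_a^0 - \delta u_a} \le \delta/4 \qquad \text{for all } a \in E.
\end{equation}
Then the dual of the oriented matroid of $V$, which is realizable and uniform of corank 3, has disconnected extension space.
\end{thm}

\paragraph{Relation to earlier work}

Several of the underlying ideas are Liu's. From \cite{Liu16} we take the repeated roots, the pattern \eqref{faces} of four oriented triangles, and the use of parity to make these patterns compatible. From \cite{Liu20} we take the displacements $\Delta$, the observation that two of them can outvote a third, and the use of whole families of nearly parallel planes as obstacles. No result of those papers is assumed.

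The proof is shorter for three reasons. First, we work with a fixed graph on 16 vertices, and each of its 4-cliques gets three vectors of its own. Their displacements can then be prescribed freely, so no probabilistic estimates are needed. Second, the exceptional extension is defined by a lexicographic rule and checked on five elements at a time, which replaces the gluing and tilting of pseudohyperplanes. Third, we separate the extension poset directly, with one family of inequalities. This replaces the three interlocking flip invariants of \cite{Liu20}, as well as the passage from the flip graph to the poset, which is the step that loses track of the subconfiguration.

\vspace{12pt}

Section~\ref{sec:om} collects the facts we need about oriented matroids, and Section~\ref{sec:main} proves the two theorems.

\section{Oriented matroids} \label{sec:om}

Our reference for standard notions is \cite{BLSWZ}. In this section $V = (v_a)_{a \in E}$ is a generic configuration of at least five vectors in $W$, and $M$ is its oriented matroid.

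\subsection{Liftings and signatures}

The covectors of $M$ are the sign vectors $(\sign \langle y, v_a \rangle)_{a \in E}$ with $y \in W$. A \emph{dependency} of $V$ is a vector $c \in \bb R^E$ with $\sum_a c_a v_a = 0$. Each 4-subset of $E$ is the support of a dependency, unique up to scaling, and the sign vectors of these dependencies are the circuits of $M$.

A \emph{lifting} of $M$ is an oriented matroid $L$ on $E \cup \{f\}$ such that $f$ is not a loop and $L/f = M$. Let $\mc F(M)$ be the set of liftings ordered by weak maps. Its least element $\hat 0$ is the lifting in which $f$ is a coloop. By duality, the extension space of $M^\ast$ is the order complex of $\mc F(M) \setminus \{\hat 0\}$.

Each circuit $C$ of $M$ extends to a unique circuit $(C, \sigma(C))$ of $L$, where $\sigma(C) \in \{+,-,0\}$ is the entry at $f$. We call $\sigma$ the \emph{signature} of $L$. For example, if $h \in \bb R^E$, then the vectors $(v_a, -h_a)$ and $(0,1)$ in $W \times \bb R$ realize a lifting with signature
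\begin{equation} \label{heights}
\sigma(\sign c) = \sign \langle h, c \rangle.
\end{equation}
The following is the standard description of one-element extensions, applied to $M^\ast$; see \cite[Secs.\ 7.1--7.2]{BLSWZ}. Part (b) is Las Vergnas' criterion \cite{LV78}, \cite[Thm.\ 7.1.8]{BLSWZ}; the rank 2 contractions of $M^\ast$ are dual to the 5-element restrictions of $M$.

\begin{thm} \label{thm:LV}
\leavevmode
\begin{enumerate} \renewcommand{\labelenumi}{(\alph{enumi})}
\item A lifting is determined by its signature. The order on $\mc F(M)$ is the pointwise order on signatures induced by $0 < +$ and $0 < -$, and $\hat 0$ has signature $0$.
\item A sign-valued function $\sigma$ on the circuits of $M$ with $\sigma(-C) = -\sigma(C)$ is the signature of a lifting if and only if, for every 5-subset $A \subseteq E$, its restriction to the circuits supported in $A$ is the signature of a lifting of $M \vert_A$.
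\end{enumerate}
\end{thm}

We identify $a \in E$ with the corresponding unit vector of $\bb R^E$, and also use the \emph{signed elements} $\pm a$. By convention $v_{-a} = -v_a$, and $X(-a) = -X(a)$ for a sign vector $X$. When a signed element is listed as a member of a subset of $E$, its sign is ignored. Inequalities such as $X(a) \le 0$ refer to the numerical values $1, -1, 0$ of the signs.

\subsection{Vertices}

Let $L$ be a lifting with signature $\sigma$. For each 3-subset $B \subseteq E$, the set $B \cup \{f\}$ is a basis of $L$. So there is a unique cocircuit $P_B$ of $L$ which is zero on $B$ and positive on $f$. We call it a \emph{vertex}. If $L$ is pictured as an affine arrangement of pseudoplanes, then $P_B$ is the point where the three pseudoplanes in $B$ meet.

Let $a$ be a signed element outside $B$, and let $C$ be the circuit of $M$ with support $B \cup \{a\}$ and $C(a) = +$. Orthogonality of $P_B$ and $(C,\sigma(C))$ gives
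\begin{equation} \label{vertex}
P_B(a) = -\sigma(C).
\end{equation}

\begin{prop} \label{collapse}
Let $a_1, \dots, a_4$ be signed elements whose vectors span $W$ and have a vanishing linear combination with positive coefficients. If $P$ and $P'$ are vertices of a lifting $L$ with $P'(a_m) \le 0 \le P(a_m)$ for $m = 1, \dots, 4$, then $P = P'$.
\end{prop}

\begin{proof}
Suppose $P \neq P'$. Eliminating $f$ between the cocircuits $P'$ and $-P$ gives a cocircuit $Y$ of $L$ with $Y(f) = 0$ and $Y(a_m) \le 0$ for all $m$. Then $Y \vert_E$ is a nonzero covector of $M$, so some nonzero $y \in W$ satisfies $\langle y, v_{a_m} \rangle \le 0$ for all $m$. The positive combination forces all four inner products to vanish, and hence $y = 0$, a contradiction.
\end{proof}

\section{Main proof} \label{sec:main}

We will single out 256 vertices and require each to lie strictly on the negative side of certain elements, its \emph{walls}. Some lifting meets this requirement. On the other hand, if one of the vertices reaches one of its walls, then all 256 vertices coincide, and this happens only in $\hat 0$.

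\subsection{Positive cycles in $K_{4,4,4,4}$}

For $i \in [4]$, let $S_i$ be a copy of the four-element group
\[
\{ g \in \{\pm 1\}^4 : g_i = 1,\ g_1g_2g_3g_4 = 1 \}
\]
under coordinatewise multiplication. Let $K$ be the complete 4-partite graph whose parts are the disjoint sets $S_1, \dots, S_4$. We call its 16 vertices \emph{nodes}, and fix a total order on them. Oriented cycles of $K$ are regarded as real 1-chains, so that reversing a cycle negates it.

Let $\Omega = S_1 \times S_2 \times S_3 \times S_4$. An element $x = (x_1,x_2,x_3,x_4)$ of $\Omega$ is a 4-clique of $K$, which we call a \emph{tetrahedron}. Its oriented faces
\[
T_1(x) = (x_2x_3x_4), \quad T_2(x) = (x_1x_4x_3), \quad T_3(x) = (x_1x_2x_4), \quad T_4(x) = (x_1x_3x_2)
\]
sum to zero. Define
\[
s(x) := (-1,1,1,1) \cdot x_1 \cdot x_2 \cdot x_3 \cdot x_4 \in \{\pm 1\}^4,
\]
and call the oriented triangles $s_i(x) T_i(x)$ \emph{positive}. Since $s_i(x)$ does not depend on $x_i$, every triangle of $K$ has exactly one positive orientation.

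The entries of $s(x)$ have product $-1$, so three of them agree and the fourth differs. The index $l$ of the differing entry is the \emph{apex} of $x$. The positive face opposite $x_l$ is then the sum of the other three positive faces. If we write it as $(x_ix_jx_k)$, the four positive faces are those in the identity
\begin{equation} \label{faces}
(x_ix_jx_k) = (x_jx_kx_l) + (x_kx_ix_l) + (x_ix_jx_l).
\end{equation}
We call the cyclically ordered triple $(ijk)$ the \emph{type} of $x$. Whenever $x$ has type $(ijk)$, the letter $l$ denotes its apex. Every statement about such an $x$ applies to all three rotations of $(ijk)$.

\begin{prop} \label{digraph}
\leavevmode
\begin{enumerate} \renewcommand{\labelenumi}{(\alph{enumi})}
\item Let $x \in \Omega$ and $i \in [4]$. Of the four tetrahedra which agree with $x$ outside the $i$-th place, exactly one has apex $i$; denote it by $x^i$. If $x$ has type $(ijk)$, then $x^i$ has type $(jkl)$.
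\item The directed graph on $\Omega$ with an edge $x \to x^i$ for each $i$ other than the apex of $x$ is strongly connected.
\end{enumerate}
\end{prop}

\begin{proof}
(a) As $x_i$ runs over $S_i$, the vector $s(x)$ runs over the four sign vectors with product $-1$ and a fixed $i$-th entry. In exactly one of them, that entry differs from the other three. The face of $x^i$ opposite its apex is shared with $x$, and its positive orientation is $(x_jx_kx_l)$ by \eqref{faces}.

(b) By (a), every tetrahedron has indegree 3 and outdegree 3. If $x$ and $y$ differ only in the $i$-th place, then $x^i = y^i$, so the underlying undirected graph is connected. The directed graph is therefore Eulerian, and in particular strongly connected.
\end{proof}

\begin{prop} \label{cycles}
One can choose a positive orientation of each 4-cycle of $K$ so that the following holds: in a subgraph of $K$ with at most five edges, no nonempty combination of positive cycles of length 3 or 4, with positive coefficients, is zero.
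\end{prop}

\begin{proof}
Call an oriented 4-cycle $Q$ positive if it is the sum of two positive triangles. We check that $Q$ and $-Q$ are not both positive. If their decompositions used the same diagonal, some triangle would be positive in both orientations. If they used different diagonals, the four positive faces of a tetrahedron would sum to zero, contrary to \eqref{faces}. Orient the remaining 4-cycles arbitrarily.

A simple graph with at most five edges and more than one cycle is $K_4$ minus an edge, apart from isolated nodes. Up to scaling, the only relation among its three cycles is $T + T' - Q = 0$, where $T$ and $T'$ are suitably oriented triangles. By our choice, $T$, $T'$, $-Q$ are not all positive, and neither are their negatives.
\end{proof}

We fix such a choice of orientations from now on.

\subsection{The configuration} \label{sec:config}

For each $x \in \Omega$ with apex $l$ and each $p \neq l$, introduce an element $b_p(x)$, regarded as an arc with tail $x_p$ and head $x_l$. Different pairs $(x,p)$ give different elements, even when the arcs have the same ends. Let $B(x)$ be the set of the three elements $b_p(x)$, and let $E = \bigcup_x B(x)$. Thus $\lvert E \rvert = 3 \cdot 256 = 768$.

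From now on an \emph{arc} means a signed element, with $-a$ the reverse of $a$. An arc $a$ from $S_p$ to $S_q$ has \emph{direction} $pq$, and we set
\[
v_a^0 := e_p - e_q, \qquad V^0 := (v_a^0)_{a \in E}.
\]
By Proposition~\ref{digraph}(a), each index is the apex of 64 tetrahedra. Hence, up to sign, each root occurs 128 times in $V^0$.

Let $x$ have type $(ijk)$, and let $z = x^i$. Then $z_i \neq x_i$. Put $t_i(x) = 1$ if $z_i > x_i$, and $t_i(x) = -1$ if $z_i < x_i$. Define
\[
u_{b_k(x)} := t_i(x)(e_i - e_k) - t_j(x)(e_j - e_l) \in \Delta.
\]
The three rotations of $(ijk)$ define $u_a$ for all $a \in B(x)$, and we put $u_{-a} = -u_a$. The purpose of this formula is that
\begin{equation} \label{vote}
u_{b_k(x)} \text{ and } u_{-b_j(x)} \text{ both have $i$-th coordinate } t_i(x).
\end{equation}

\begin{prop} \label{span}
Let $\delta$ be sufficiently small, and let $V$ satisfy \eqref{near}. Let $x$ have type $(ijk)$, and put $b = b_k(x)$ and $b' = -b_j(x)$. Let $a$ be an arc of direction $jk$. Let $d$ be an arc of direction $ij$ if $t_i(x) = 1$, and of direction $ki$ if $t_i(x) = -1$. Then $v_a$, $v_b$, $v_{b'}$, $v_{-d}$ span $W$ and have a vanishing linear combination with positive coefficients.
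\end{prop}

\begin{proof}
Write $t = t_i(x)$. The arcs $a$, $b$, $b'$ have directions $jk$, $kl$, $lj$, so $v_a^0 + v_b^0 + v_{b'}^0 = 0$. By \eqref{near} and \eqref{vote},
\[
v_a + v_b + v_{b'} = \delta w, \qquad \text{where } \norm{w} < 4 \text{ and } t w_i \ge 2 - 1 - \tfrac34 = \tfrac14.
\]
The vectors $v_b^0$, $v_{b'}^0$, $v_d^0$ form a basis of $W$, and their $i$-th coordinates are $0$, $0$, $t$. So for small $\delta$ the vectors $v_b$, $v_{b'}$, $v_d$ also form a basis, and $w = \alpha v_b + \beta v_{b'} + \lambda v_d$ with $\alpha, \beta = O(1)$ and $\lambda = t w_i + O(\delta) > 0$. The required combination is
\[
v_a + (1 - \delta\alpha) v_b + (1 - \delta\beta) v_{b'} + \delta\lambda \, v_{-d} = 0. \qedhere
\]
\end{proof}

\subsection{Walls and a special lifting}

Let $V = (v_a)_{a \in E}$ be a generic configuration with oriented matroid $M$. In a lifting of $M$, we write $P_x$ for the vertex $P_{B(x)}$.

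\begin{defn}
Let $x$ have type $(ijk)$. A \emph{wall} of $x$ is an arc whose direction $pq$ is one of $ij$, $jk$, $ki$, whose tail is at least $x_p$, and whose head is at most $x_q$. Let $\mc U(V)$ be the set of liftings of $M$ in which $P_x(a) = -$ for every $x \in \Omega$ and every wall $a$ of $x$.
\end{defn}

A wall of $x$ has no end in $S_l$, so it lies outside $B(x)$. Walls exist: for instance, $b_k(x)$ is a wall of $x^i$.

\begin{prop} \label{nonempty}
If $V$ is generic and sufficiently close to $V^0$, then $\mc U(V)$ is nonempty.
\end{prop}

\begin{proof}
We first give a sign to every nonzero $c \in \bb R^E$ with at most four nonzero entries. Let $\bar c$ be the 1-chain of $K$ obtained by replacing each arc with the oriented edge that has the same tail and head. Let
\[
\partial c := \sum_{a \in E} c_a \bigl( [\text{tail of } a] - [\text{head of } a] \bigr) \in \bb R^{16},
\]
where $[r]$ is the unit vector of the node $r$, and the coordinates are listed in decreasing order of the nodes. If $\partial c = 0$, then $\bar c$ is a circulation on at most four edges of $K$, so it is zero or a multiple of a cycle of length 3 or 4. Fix any order on $E$, and call $c$ \emph{positive} if one of the following holds:
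\begin{enumerate} \renewcommand{\labelenumi}{(\roman{enumi})}
\item $\partial c \neq 0$, and the first nonzero entry of $\partial c$ is positive;
\item $\bar c$ is a positive multiple of a positive cycle;
\item $\bar c = 0$, and the first nonzero entry of $c$ is positive.
\end{enumerate}
Exactly one of $c$ and $-c$ is positive.

We claim that for finitely many positive vectors supported in a common 5-subset $A$, there is some $h \in \bb R^A$ having positive inner product with all of them. If not, then by Gordan's theorem of the alternative some nonempty combination of them with positive coefficients is zero. Applying $\partial$ shows that this combination has no term of kind (i). Applying $c \mapsto \bar c$ and Proposition~\ref{cycles} then shows that it has no term of kind (ii). But a positive combination of vectors of kind (iii) is nonzero. This proves the claim.

Now suppose the proposition is false, and take generic configurations $V^n \to V^0$ with $\mc U(V^n)$ empty. For each 4-subset $D \subseteq E$, let $c_D^n$ be a dependency of $V^n$ of unit length with support $D$. After passing to a subsequence, each $c_D^n$ converges to a nonzero dependency $c_D$ of $V^0$ supported in $D$. After changing signs, each $c_D$ is positive. Define a function on the circuits of $V^n$ by
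\[
\sigma^n(\pm \sign c_D^n) := \pm.
\]
For each 5-subset $A$, the claim gives $h^A$ with $\langle h^A, c_D \rangle > 0$ for all five $D \subset A$. For large $n$, these finitely many inequalities also hold with $c_D^n$ in place of $c_D$. So on each $A$, the function $\sigma^n$ has the form \eqref{heights}. By Theorem~\ref{thm:LV}(b), $\sigma^n$ is the signature of a lifting $L^n$.

Let $x$ have type $(ijk)$, and let $a$ be a wall of $x$. By rotating, we may assume that $a$ has direction $jk$, with tail $r \ge x_j$ and head $r' \le x_k$. Let $D = B(x) \cup \{a\}$. The vectors of $V^0$ indexed by $D$ span $W$, so up to scaling their only dependency is
\[
c = a + b_k(x) - b_j(x), \qquad \text{for which} \quad \partial c = ([r] - [x_j]) + ([x_k] - [r']).
\]
If $(r,r') \neq (x_j,x_k)$, then $c$ is positive by (i). Otherwise $\bar c = (x_jx_kx_l)$, and $c$ is positive by \eqref{faces} and (ii). Hence $c_D$ is a positive multiple of $c$, and for large $n$ the coefficient of $a$ in $c_D^n$ is positive. By \eqref{vertex}, $P_x(a) = -$ in $L^n$. Thus $L^n \in \mc U(V^n)$ for large $n$, a contradiction.
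\end{proof}

\subsection{Proof that the extension space is disconnected}

Let $\delta$ be small enough that Propositions~\ref{span} and~\ref{nonempty} apply to every generic $V$ satisfying \eqref{near}. Fix such a $V$, and write $\mc U = \mc U(V)$.

\begin{prop} \label{closed}
If $L \in \mc U$ and $L' \le L$ in $\mc F(M)$, then $L' \in \mc U$ or $L' = \hat 0$.
\end{prop}

\begin{proof}
All vertices in this proof are taken in $L'$. By Theorem~\ref{thm:LV}(a) and \eqref{vertex}, we have $P_x(a) \le 0$ whenever $a$ is a wall of $x$. Say that $x$ \emph{touches} its wall $a$ if $P_x(a) = 0$.

\emph{Claim.} If $x$ has type $(ijk)$ and touches a wall $a$ of direction $jk$, then $z = x^i$ satisfies $P_z = P_x$ and touches a wall in each of its three directions.

Put $b = b_k(x)$ and $b' = -b_j(x)$. The tetrahedron $z$ has type $(jkl)$ and shares the nodes $x_j$, $x_k$, $x_l$ with $x$. So $a$, $b$, $b'$ are walls of $z$, of directions $jk$, $kl$, $lj$. Hence $P_z \le 0$ on these three arcs, while $P_x = 0$ on them. Next let
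\[
d =
\begin{cases}
-b_j(z), \text{ an arc from } z_i \text{ to } x_j, & \text{if } z_i > x_i, \\
b_k(z), \text{ an arc from } x_k \text{ to } z_i, & \text{if } z_i < x_i.
\end{cases}
\]
In both cases $d$ is a wall of $x$ and $P_z(d) = 0$. Therefore $P_z \le 0 \le P_x$ on all four arcs $a$, $b$, $b'$, $-d$. Propositions~\ref{span} and~\ref{collapse} give $P_z = P_x$. In particular $z$ touches $a$, $b$ and $b'$, which proves the claim.

Suppose that $L' \notin \mc U$, so that some tetrahedron touches a wall. By the claim, some $z$ touches walls in all three of its directions. Applying the claim to the three rotations of the type of $z$, we see that each out-neighbor of $z$ has the same vertex as $z$, and again touches walls in all three directions. By Proposition~\ref{digraph}(b), all the $P_x$ are therefore the same cocircuit. This cocircuit vanishes on $\bigcup_x B(x) = E$, so $f$ is a coloop and $L' = \hat 0$.
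\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{vertex}, $\mc U$ is defined by prescribing nonzero values of the signature on a nonempty set of circuits. So $\hat 0 \notin \mc U$, and every lifting above a member of $\mc U$ is in $\mc U$. Together with Proposition~\ref{closed}, this shows that $\mc U$ is a union of connected components of $\mc F(M) \setminus \{\hat 0\}$. It is nonempty by Proposition~\ref{nonempty}. Reorienting $f$ in a member of $\mc U$ negates the signature, and so gives a lifting which is neither $\hat 0$ nor in $\mc U$. Hence $\mc F(M) \setminus \{\hat 0\}$ is disconnected.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:liu}]
Choose $\lfloor N/128 \rfloor$ disjoint copies of $E_{128}$ in $E_N$, and identify each with $V^0$ up to signs. Since $\Delta = -\Delta$, each copy independently has probability at least $6^{-768}$ of being displaced to a configuration which satisfies \eqref{near} after some of its vectors are negated. Negating vectors does not change the extension space of the dual. By Theorem~\ref{thm:main}, the desired subconfiguration exists with probability at least
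\[
1 - (1 - 6^{-768})^{\lfloor N/128 \rfloor}. \qedhere
\]
\end{proof}

The last argument does not depend on the particular random model. For example, if the displacements are independent and uniform in any ball of $W$ centered at the origin, then $\widetilde E_N$ is almost surely generic, and the same proof applies with a small enough $\delta$ and another positive constant in place of $6^{-768}$.

\end{document}
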